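\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[centering]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\lm}{\mathcal L}
\newcommand{\hf}{\mathcal H^f}
\newcommand{\hc}{\mathcal H_\infty^f}
\newcommand{\ck}{\mathcal K}
\newcommand{\ct}{\mathcal T}
\newcommand{\cq}{\mathcal Q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
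\newcommand{\ba}{\mathbf a}
\newcommand{\qaq}{\quad\text{and}\quad}

\begin{document}
\title[Exceptional sets in the effective Oppenheim problem]{Hausdorff measure of exceptional sets in the effective Oppenheim problem for forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a zero-infinity law for the Hausdorff measure of the set of real forms of degree $k$ in $n$ variables whose values at integer points fail to approximate a given non-zero target at a given uniform rate. For the rate $T^{-\kappa}$ this set has dimension $1+\binom{n+k-1}{k}\frac{\kappa}{k+\kappa}$. The law holds for every $k\ge2$, all large $n$ and $0<\kappa\le n-6kn^{k/(k+1)}$, which is asymptotically the whole non-trivial range $0<\kappa\le n-k$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $k\ge2$ and $n\ge3$ be integers. We identify a real form of degree $k$ in $n$ variables with the vector of its coefficients in $\R^m$, where
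\[m=\binom{n+k-1}{k}.\]
A form is \emph{nonsingular} if its gradient has no zero in $\C^n\setminus\{0\}$, and \emph{indefinite} if it takes both signs on $\R^n$. The model for the questions considered here is the Oppenheim conjecture of 1929, proved by Margulis \cite{Mar89}.

\begin{thm}[Margulis]
If a nonsingular indefinite quadratic form $F$ is not proportional to an integral form, then $F(\Z^n)$ is dense in $\R$.
\end{thm}

The effective problem asks how quickly the values become dense. Write $|\cdot|$ for the supremum norm, $\|\cdot\|$ for the distance to the integer lattice, and $\lm$ for Lebesgue measure in any dimension. We say that $F$ \emph{misses} $b\in\R$ \emph{at} $(T,\delta)$ if the system
\[|F(\bx)-b|<\delta\qaq|\bx|\le T\]
has no solution $\bx\in\Z^n$. Given $\psi:[1,\infty)\to(0,\infty)$, let $E_b(\psi)$ be the set of nonsingular indefinite forms of degree $k$ that miss $b$ at $(T,\psi(T))$ for arbitrarily large $T$. When $\psi(T)=T^{-\kappa}$ we write $E_b(\kappa)$.

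The expected number of solutions is of order $\delta T^{n-k}$. In particular, for $n>k$ and $b\ne0$, the set $E_b(\kappa)$ has full measure when $\kappa>n-k$. Results in the other direction were obtained for ternary quadratic forms by Bourgain \cite{Bou16}, Ghosh and Kelmer \cite{GK18}, and Ghosh, Gorodnik and Nevo \cite{GGN20}. In general dimension one has the following theorem of Athreya and Margulis and of Kelmer and Yu.

\begin{thm}[{\cite{AM18,KY20}}]\label{t:generic}
Let $k=2$, $b\in\R$ and $0<\kappa<n-2$. Then $\lm(E_b(\kappa))=0$.
\end{thm}

Versions for forms of higher degree are given in \cite{KY20,KS22}. Their proofs use a second moment and do not measure the size of the exceptional null set. For an individual quadratic form, polynomial rates are known under Diophantine conditions, by work of Bentkus and G\"otze \cite{BG99} for $n\ge9$, of Buterus, G\"otze, Hille and Margulis \cite{BGHM22} for $n\ge5$, and of Lindenstrauss, Mohammadi, Wang and Yang \cite{LMWY23} for $n=3$. These theorems show that, for small $\kappa$, exceptional forms are well approximable by rational ones, but they lose in the exponents. As far as we know, the Hausdorff dimension of the null set $E_b(\kappa)$ has not been determined for any $k\ge2$ and $\kappa>0$.

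For linear forms the answer is known. Kim and Kim proved a zero-full law for Hausdorff measure, which contains the following statement.

\begin{thm}[{\cite[Theorem 1.4]{KK22}}]\label{t:KK}
Let $b\in\R\setminus\Z$ and $0<\kappa<n-1$. The set of $\alpha\in[0,1]^{n-1}$ such that, for arbitrarily large $T$, no $\mathbf q\in\Z^{n-1}$ with $|\mathbf q|\le T$ satisfies $\|\alpha\cdot\mathbf q-b\|<T^{-\kappa}$ has Hausdorff dimension $n\kappa/(1+\kappa)$.
\end{thm}

The purpose of this paper is to prove such a law in every degree. A \emph{dimension function} is a continuous non-decreasing function $f$ on $[0,\infty)$ that vanishes exactly at $0$, and $\hf$ is the associated Hausdorff measure. Put
\[\kappa_n=n-6k\,n^{k/(k+1)}.\]

\begin{thm}\label{t:main}
For each $k\ge2$ there is $n_0(k)$ such that the following holds for $n\ge n_0(k)$. Let $\psi$ be non-increasing, and suppose that for some $\lambda>1$ and all large $T$,
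\begin{equation}\label{eq:psi}
\psi(2T)\le\psi(T)/\lambda\qaq\psi(T)\ge T^{-\kappa_n}.
\end{equation}
Let $f$ be a dimension function such that $f(r)/r$ is non-decreasing and $f(r)/r^m$ is non-increasing. Then, for every $b\ne0$ and every non-empty open set $\mathcal U$ of nonsingular indefinite forms,
\[\hf\big(E_b(\psi)\cap\mathcal U\big)=\begin{dcases}
0&\text{if }\sum_{q=1}^\infty\frac{q^{k-1}}{\psi(q)^{m+1}}f\bigg(\frac{\psi(q)}{q^k}\bigg)<\infty,\\
\infty&\text{if }\sum_{q=1}^\infty\frac{q^{k-1}}{\psi(q)^{m+1}}f\bigg(\frac{\psi(q)}{q^k}\bigg)=\infty.
\end{dcases}\]
\end{thm}

For a nonsingular indefinite form $F$, let $\widehat\kappa_b(F)$ be the supremum of those $\kappa$ for which $F\notin E_b(\kappa)$.

\begin{cor}\label{c:dim}
Let $n\ge n_0(k)$, $b\ne0$ and $0<\kappa<\kappa_n$. Then
\[\hdim E_b(\kappa)=\hdim\{F:\widehat\kappa_b(F)=\kappa\}=1+\frac{m\kappa}{k+\kappa}.\]
\end{cor}

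For $k=1$ this is the formula of Theorem \ref{t:KK}, with one dimension added for scaling. The main step in the proof is to find the exact order of the probability that a random form misses a target.

\begin{thm}\label{t:prob}
Let $n\ge n_0(k)$ and $\kappa_0>0$. Let $\ck\subset\R^m$ be a closed cube of nonsingular forms, and let $J$ be a compact interval contained in $F\big((-1,1)^n\setminus\{0\}\big)$ for every $F\in\ck$. If $T$ is large and $T^{-\kappa_n-1}\le\delta\le T^{-\kappa_0}$, then
\begin{equation}\label{eq:upper}
\lm\{F\in\ck:F\text{ misses some }b\in T^kJ\text{ at }(T,\delta)\}\ll\delta^{-1}T^{-k(m-1)},
\end{equation}
while for each fixed $b\ne0$,
\begin{equation}\label{eq:lower}
\lm\{F\in\ck:F\text{ misses }b\text{ at }(T,\delta)\}\gg\delta^{-1}T^{-k(m-1)}.
\end{equation}
The implied constants do not depend on $T$ or $\delta$.
\end{thm}

For comparison, the second moment behind Theorem \ref{t:generic} gives the bound $O(\delta^{-1}T^{-(n-k)})$ for a single target. Since \eqref{eq:upper} allows large targets, it also applies to the Davenport--Lewis problem on gaps between values of definite forms, studied for $k=2$ in \cite{BG99,BGHM22}.

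\begin{cor}\label{c:gaps}
Let $k$ be even, $n\ge n_0(k)$ and $0<\theta<\kappa_n/k$. For a positive definite form $F$, let $v_1<v_2<\cdots$ be the positive elements of $F(\Z^n)$. The set of nonsingular positive definite forms with $v_{i+1}-v_i\ge v_i^{-\theta}$ for infinitely many $i$ has Hausdorff dimension $1+m\theta/(1+\theta)$.
\end{cor}

\begin{rem}
We do not settle the case $n<n_0(k)$, nor the exponents $\kappa_n<\kappa\le n-k$, which make up a proportion $O_k(n^{-1/(k+1)})$ of the non-trivial range. In those cases our argument gives only the lower bound for $\hdim E_b(\kappa)$. We have not tried to optimize $n_0(k)$ or the constant $6k$.
\end{rem}

\begin{rem}
For linear forms, the transference principle turns the exceptional set into a $\limsup$ set; this is the route taken in \cite{KK22} and, with weights, in \cite{He25}. One half of the principle survives in higher degree: if $tF$ is very close to an integral form, then the values of $F$ cluster near $t^{-1}\Z$. Theorem \ref{t:prob} says that the other half holds at the level of measure. The Davenport--Heilbronn method alone cannot show this beyond $\kappa=n/2-k$, even with square-root cancellation in every Weyl sum. We pass that barrier by setting aside about $n^{k/(k+1)}$ variables. The coefficients of the monomials in those variables supply many independent shifts, which allows us to estimate the minor arcs in $L^2$ rather than in $L^1$.
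\end{rem}

Section \ref{s:Hausdorff} collects the tools from geometric measure theory. Section \ref{s:Weyl} describes the set where a Weyl sum is large. In Section \ref{s:relation} we show that an exceptional form has large Weyl sums along its ray, apart from a negligible set of forms. The convergence and divergence parts of Theorem \ref{t:main} occupy Sections \ref{s:conv} and \ref{s:div}, and Section \ref{s:rest} proves the remaining statements.

\section{Hausdorff measure and content}\label{s:Hausdorff}

Constants implied by $\ll$, $\gg$, $\asymp$ and $O$ may depend on $k$, $n$, $\epsilon$ and the data fixed in the theorems. A subscript $k$ means that the constant depends on $k$ alone.

The \emph{Hausdorff $f$-content} $\hc(E)$ of $E\subset\R^m$ is the infimum of $\sum_if(\operatorname{diam}B_i)$ over countable covers of $E$ by balls. Restricting the diameters to be at most $r$ and letting $r\to0$ gives $\hf(E)$. From now on $f$ is as in Theorem \ref{t:main}, and
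\[g(r)=f(r)/r.\]
We have $g(r)\le g(2r)\le2^{m-1}g(r)$, and $\delta^{-m}g(\delta T^{-k})$ is non-increasing in $\delta$. Hence the series in Theorem \ref{t:main} converges if and only if
\begin{equation}\label{eq:series}
\sum_{j\ge1}\psi(2^j)^{-m}g(r_j)<\infty,\qquad\text{where }r_j=\frac{\psi(2^j)}{m\,2^{jk}}.
\end{equation}

We shall use the mass transference principle from balls to open sets, due to Koivusalo and Rams for dimension and to Zhong for measure.

\begin{thm}[{\cite[Theorem 3.2]{KR21}, \cite[Theorem 1.6]{Zh21}}]\label{t:MTP}
Let $B_i$ be balls in a cube $\cq\subset\R^m$ whose radii tend to $0$ and whose $\limsup$ set has full Lebesgue measure in $\cq$. If $E_i\subset B_i$ are open sets with $\hc(E_i)\gg\lm(B_i)$, then $\hf(\limsup E_i)=\hf(\cq)$.
\end{thm}

Our open sets will be tubes.

\begin{lem}\label{l:tube}
Let $E\subset\R^m$ be the $r$-neighborhood of a segment of length $\varpi\gg r$. Then $\hc(E)\gg\varpi g(r)$.
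\end{lem}
\begin{proof}
Normalized Lebesgue measure on $E$ gives a ball of diameter $s$ a mass
\[\ll\varpi^{-1}\min\{s,\,s^m/r^{m-1}\}\le f(s)/(\varpi g(r)).\]
Summing over a cover proves the lemma.
\end{proof}

\section{Large values of Weyl sums}\label{s:Weyl}

Write $e(u)=e^{2\pi iu}$ and $\rho=T^{-k}$. For a form $A\in\R^m$ put
\[\sigma(A)=\sigma_T(A)=T^{-n}\max_{\mathcal B}\bigg|\sum_{\bx\in\mathcal B\cap\Z^n}e(A(\bx))\bigg|,\]
where $\mathcal B$ runs over the axis-parallel boxes in $[-T,T]^n$. By partial summation, inserting a weight $w(\bx/T)$ with bounded derivatives gives a sum of size $O(T^n\sigma(A))$. In particular,
\begin{equation}\label{eq:local}
\sigma(A')\asymp\sigma(A)\quad\text{whenever }|A-A'|\ll\rho.
\end{equation}

\subsection{The size of the set of large values}
Let $J_{s,n}(T)$ be the number of $\bx_1,\dots,\bx_{2s}\in\Z^n\cap[-T,T]^n$ such that
\[\sum_{i=1}^s\big(M(\bx_i)-M(\bx_{s+i})\big)=0\]
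for all monomials $M$ of degree at most $k$. Let $I_{s,n}(T)$ be the corresponding number when only the monomials of degree exactly $k$ are used. Put $D_j=j\binom{j+k}{k-1}$, which is the sum of the degrees of all monomials of degree at most $k$ in $j$ variables.

\begin{thm}[{Guo and Zhang \cite[Theorem 1.1]{GZ19}}]\label{t:GZ}
For every integer $s\ge1$ and every $\epsilon>0$,
\[J_{s,n}(T)\ll T^{sn+\epsilon}+\sum_{j=1}^nT^{(2s-1)j+n-D_j+\epsilon}.\]
\end{thm}

\begin{cor}\label{c:moments}\leavevmode
\begin{enumerate}
\item If $s=D_n-D_{n-1}$, then $I_{s,n}(T)\ll T^{2sn-km+\epsilon}$.
\item If $s=\binom{\lceil n/2\rceil+k}{k-1}$, then $I_{s,n}(T)\ll T^{sn+O_k(n^{k-1})}$.
\end{enumerate}
In both cases $s\asymp_kn^{k-1}$.
\end{cor}
\begin{proof}
The equations of degree less than $k$ have $O(T^{D_n-km})$ possible right-hand sides, and by orthogonality none has more solutions than the zero one. Thus $I_{s,n}(T)\ll T^{D_n-km}J_{s,n}(T)$, where $D_n-km=O_k(n^{k-1})$.

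In (1), convexity of $j\mapsto D_j$ gives $D_n-D_j\le s(n-j)$ for $0\le j\le n$. So every exponent in Theorem \ref{t:GZ} is at most $2sn-D_n+\epsilon$. In (2), we have $D_j\ge sj$ for $j\ge n/2$, so every exponent is at most $sn+n+\epsilon$.
\end{proof}

A law for Hausdorff measure cannot afford the factor $T^\epsilon$. We remove it in the usual way, using an inverse theorem for Weyl sums.

\begin{lem}[{\cite[Theorem 8.6]{GT12}}]\label{l:inverse}
There is $C=C(k,n)$ with the following property. If $K\ge2$, $T\ge K^C$ and $\sigma_T(A)\ge1/K$, then $A=G/q+T^{-k}P$ with $G\in\Z^m$, an integer $1\le q\le K^C$, and $|P|\le K^C$.
\end{lem}

The cited theorem is needed only for the circle and for a cube. A box reduces to that case on cutting it into cubes whose side is a small multiple of $T/K$, because translation does not change the coefficients of top degree.

\begin{prop}\label{p:cover}
There is $p=O_k(n^{k-1})$ such that, for all $T,K\ge1$, the set $\{A:\sigma_T(A)\ge1/K\}$ lies within distance $\rho$ of a union of $O(K^p)$ cosets of $\Z^m$.
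\end{prop}
\begin{proof}
Assume that $K\ge2$, take $s$ from Corollary \ref{c:moments} (1), and put $p=2s+1$. Let $M_T(K)$ be the largest size of a $\rho$-separated subset of $\R^m/\Z^m$ on which $\sigma_T\ge1/K$. We must show that $M_T(K)\ll K^p$.

Expanding the indicator of a box in characters costs a factor $(\log2T)^n$ and introduces a linear phase. Hence $\int_{[0,1]^m}\sigma_T^{2s}\ll T^{-2sn+\epsilon}I_{s,n}(T)$. With \eqref{eq:local} this gives
\begin{equation}\label{eq:MT}
M_T(K)\ll K^{2s}T^\epsilon\quad\text{for every }\epsilon>0.
\end{equation}
Let $T_0=C'K^{2C+1}$ with $C'$ a large constant. If $T\le T_0$, then \eqref{eq:MT} suffices.

Let $T>T_0$ and $\sigma_T(A)\ge1/K$, and write $A$ as in Lemma \ref{l:inverse}. Splitting into residue classes modulo $q$ and comparing with an integral, we get for every $T'\ge T_0$
\[\sigma_{T'}\Big(\frac Gq+\frac P{T'^k}\Big)=\bigg|q^{-n}\sum_{\bx\bmod q}e\Big(\frac{G(\bx)}q\Big)\bigg|\max_{\mathcal B\subset[-1,1]^n}\bigg|\int_{\mathcal B}e(P(\bx))\,d\bx\bigg|+O\Big(\frac{K^{2C}}{T'}\Big).\]
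The main term does not depend on $T'$, so $A_0=G/q+T_0^{-k}P$ satisfies $\sigma_{T_0}(A_0)\ge1/(2K)$. Distinct points $G/q$ are $K^{-2C}$-separated, and therefore $A\mapsto A_0$ sends a $T^{-k}$-separated set to a $T_0^{-k}$-separated set of the same size. Thus $M_T(K)\le M_{T_0}(2K)\ll K^p$ by \eqref{eq:MT}.
\end{proof}

\subsection{Repulsion along a ray}
We next show that two large values on a line with nonsingular direction are either very close or far apart. This principle is due to Bentkus and G\"otze \cite{BG99} for $k=2$. For general $k$, Rydin Myerson \cite{My18} derived it from a bound for a multilinear inequality. We follow his derivation, and prove in Lemma \ref{l:sublevel} a weak form of that bound which holds for all nonsingular real forms.

Let $\Phi_F$ be the symmetric $k$-linear form with $\Phi_F(\bx,\dots,\bx)=k!F(\bx)$. For $\bh=(\bh_1,\dots,\bh_{k-1})$, let $\Psi_F(\bh)$ be the vector of coefficients of the linear form $\Phi_F(\bh_1,\dots,\bh_{k-1},\cdot)$. Weyl differencing and Davenport's shrinking lemma give the following estimate; terms of lower degree play no part in its proof.

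\begin{lem}[{\cite[Lemmas 2.1--2.4]{Bi62}; see also \cite[\S3]{My18}}]\label{l:Birch}
Let $P$ be a real polynomial of degree at most $k$ whose part of degree $k$ is $A$. For a box $\mathcal B\subset[-T,T]^n$ and $1\le B\le T$,
\[\bigg|T^{-n}\sum_{\bx\in\mathcal B\cap\Z^n}e(P(\bx))\bigg|^{2^{k-1}}\ll\frac{T^\epsilon}{B^{n(k-1)}}\#\big\{\bh\in\Z^{n(k-1)}:|\bh|\le B,\ \|\Psi_A(\bh)\|\le B^{k-1}\rho\big\}.\]
\end{lem}

\begin{lem}\label{l:sublevel}
Let $\nu\ge1$ be an integer with $n>(k-1)\nu^k$, and let $\ck$ be a compact set of nonsingular forms. Uniformly for $F\in\ck$ and $\beta>0$,
\[\lm\big\{\bh\in[-1,1]^{n(k-1)}:|\Psi_F(\bh)|\le\beta\big\}\ll\beta^{\nu/2}.\]
\end{lem}
\begin{proof}
By compactness we may assume that $F$ is close to a fixed $F_*\in\ck$. The complex cone $Z=\{\Psi_{F_*}=0\}$ meets the $n$-dimensional diagonal only at $0$, so $\dim Z\le n(k-2)$.

We first construct vectors $\bv_l^i\in[-1,1]^n$, for $1\le l\le k$ and $1\le i\le\nu$, with
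\begin{equation}\label{eq:triangular}
|\Phi_F(\bv_1^i,\dots,\bv_k^i)|\gg1,\qquad\Phi_F(\bv_1^{i_1},\dots,\bv_k^{i_k})=0\ \text{ if }i_k<\max_{l<k}i_l.
\end{equation}
Suppose that the vectors with upper index less than $i$ have been chosen, and choose $\bv_1^i,\dots,\bv_{k-1}^i$ in turn. Each is subject to at most $\nu^k$ linear equations determined by the earlier choices. For small $\epsilon$, the admissible tuples therefore include an $\epsilon$-separated set of size $\gg\epsilon^{-(k-1)(n-\nu^k)}$. At most $O(\epsilon^{-n(k-2)})$ of its points are within $\epsilon$ of the real points of $Z$, by \cite{Wo93}. In these two bounds the constants do not depend on $\epsilon$ or $F$. Since $(k-1)(n-\nu^k)>n(k-2)$, some admissible tuple is at distance $\gg1$ from the real points of $Z$. At that tuple $|\Psi_{F_*}|\gg1$, and hence $|\Psi_F|\gg1$. A suitable coordinate vector now serves as $\bv_k^i$.

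For any linear map $L:\R^n\to\R^n$ and any $l$, we have
\begin{align*}
\lm\{\bx\in[-1,1]^n:|L\bx|\le\beta\}&\le\int_{|\bx|\le\nu+1}\lm\Big\{u\in[0,1]^\nu:\Big|L\Big(\bx+\sum_iu_i\bv_l^i\Big)\Big|\le\beta\Big\}\,d\bx\\
&\ll\lm\Big\{u\in[-1,1]^\nu:\Big|L\Big(\sum_iu_i\bv_l^i\Big)\Big|\le2\beta\Big\},
\end{align*}
where the second step subtracts one element of the inner set from all the others. Apply this to $\bh_1,\dots,\bh_{k-1}$ in turn. It remains to bound the measure of the set of $(u_{li})\in[-1,1]^{(k-1)\nu}$ for which
\[\Big|\Phi_F\Big(\sum_ju_{1j}\bv_1^j,\dots,\sum_ju_{k-1,j}\bv_{k-1}^j,\bv_k^i\Big)\Big|\ll\beta\qquad(1\le i\le\nu).\]
By \eqref{eq:triangular}, the $i$th polynomial $P_i$ here involves only the $u_{lj}$ with $j\le i$. It is affine in each of $u_{1i},\dots,u_{k-1,i}$, and the coefficient of their product has modulus $\gg1$. Repeated use of $\int_{-1}^1|au+a'|^{-1/2}du\le4|a|^{-1/2}$ shows that the integral of $|P_i|^{-1/2}$ over these $k-1$ variables is $O(1)$. So the $i$th condition confines them to a set of measure $O(\beta^{1/2})$. Integrating in the order $i=\nu,\dots,1$ finishes the proof.
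\end{proof}

\begin{prop}\label{p:repulsion}
Let $n$ be large in terms of $k$, and let $\ck$ be a compact set of nonsingular forms. Suppose that $F\in\ck$, $A\in\R^m$, $t\in\R$ and $K\ge1$ satisfy $\sigma(A)\ge1/K$ and $\sigma(A+tF)\ge1/K$. Then
\[|t|\ll\rho X\quad\text{or}\quad|t|\gg1/X,\qquad\text{where }X=(KT^\epsilon)^{1/16}.\]
\end{prop}
\begin{proof}
We may assume that $t\ne0$. Put $B=c\min\{|t|/\rho,|t|^{-1/(k-1)}\}$ with $c>0$ small. Then $B\le T$, and it suffices to prove $B^k\ll X$ when $B\ge1$.

Multiply the sum defining $\sigma(A+tF)$ by the conjugate of the sum defining $\sigma(A)$, and collect the terms according to the difference $\bz$ of the two variables. For some $\bz$, the polynomial $tF(\bx)+A(\bx)-A(\bx+\bz)$ has an exponential sum of size $\gg T^nK^{-2}$ over a box. Its part of degree $k$ is $tF$, and we apply Lemma \ref{l:Birch} to it.

For $|\bh|\le B$ we have $|t\Psi_F(\bh)|<1/2$, so each $\bh$ counted there satisfies $|\Psi_F(\bh)|\le B^{k-1}\rho/|t|\le B^{k-2}$. After dilation by $1/(2B)$, the unit cube centered at such an $\bh$ lies in the set of Lemma \ref{l:sublevel} with $\beta\asymp1/B$. Hence $K^{-2^k}\ll T^\epsilon B^{-\nu/2}$. The choice $\nu=2^{k+5}k$ gives $B^k\ll X$.
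\end{proof}

\section{Relation to Weyl sums along a ray}\label{s:relation}

In this section and the next, $\ck$, $J$ and $\kappa_0$ are as in Theorem \ref{t:prob}, $T$ is large, and
\[T^{-\kappa_n-2}\le\delta\le T^{-\kappa_0}.\]
Put
\[d=\lceil n^{k/(k+1)}\rceil\qaq\ell=\binom{d+k-1}{k}.\]
Then $d=o(n)$, $d^2\ge n^{4/3}$ and $m\sim n^k/k!$ as $n\to\infty$. We take $n$ large in terms of $k$. In particular, with $p$ from Proposition \ref{p:cover},
\begin{gather}
\kappa_n+2\le n-(2k+6)d-2k-3,\qquad2d\ell\ge m,\qquad\ell\ge n,\label{eq:n1}\\
9(2p+1)\le m-2,\qquad(2p+1)d+n\le k(m-1).\label{eq:n2}
\end{gather}
Let $\ct=\{t\in\rho\Z:\rho T^{1/4}\le t\le2/\delta\}$. The following statement takes the place of the transference principle.

\begin{prop}\label{p:transfer}
There is a constant $c>0$ such that, outside a set of measure $O(\rho^m)$, every $F\in\ck$ that misses some point of $T^kJ$ at $(T,2\delta)$ satisfies
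\begin{equation}\label{eq:large}
\sum_{t\in\ct,\ \sigma(tF)\ge T^{-d}}\sigma(tF)\ge c.
\end{equation}
\end{prop}

We begin with the set-up. Fix a $\delta$-dense subset of $T^kJ$ with $O(T^n)$ elements. A form as in the proposition misses one of these elements, say $b$, at $(T,\delta)$.

By compactness there is a smooth $w:\R^n\to[0,1]$, with compact support in $(-1,1)^n\setminus\{0\}$, such that every $F\in\ck$ takes every value in $J$ at a point where $w>0$. Write $\bx=(\by,\bz)$ with $\by\in\Z^{2d}$ and $\bz\in\Z^{n-2d}$; throughout, $|\by|\le T$. Define
\[S_\by(A)=T^{2d-n}\sum_\bz w(\bx/T)e(A(\bx))\qaq S(A)=T^{-2d}\sum_\by S_\by(A).\]
We use Selberg's minorant
\[\phi(u)=\frac{\sin^2\pi u}{\pi^2u^2(1-u^2)}.\]
It is non-positive for $|u|\ge1$. Its Fourier transform is continuous and supported in $[-1,1]$, and $\widehat\phi(0)=1$. For $\Omega\subset\R$ put
\[N_\by(\Omega)=T^k\int_\Omega\widehat\phi(\delta t)S_\by(tF)e(-tb)\,dt.\]
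By Fourier inversion, if $F$ misses $b$ at $(T,\delta)$, then for every $\by$,
\begin{equation}\label{eq:void}
N_\by\big([-1/\delta,1/\delta]\big)=\frac{T^{k+2d-n}}\delta\sum_\bz w(\bx/T)\,\phi\Big(\frac{F(\bx)-b}\delta\Big)\le0.
\end{equation}
Divide $[-1/\delta,1/\delta]$ into the interval $\fM=[-\rho T^{1/4},\rho T^{1/4}]$, the set
\[\fN=\Big\{t:\rho T^{1/4}<|t|\le1/\delta,\ \max_\by|S_\by(tF)|\ge T^{2d-n/2}\Big\},\]
and the remaining set $\fm$. The sets $\fN$ and $\fm$ depend on $F$ but not on $b$.

\begin{lem}\label{l:few}
The set of $F\in\ck$ with $\lm(\fN)>\rho T^{d-1}$ has measure $O(\rho^m)$.
\end{lem}
\begin{proof}
Take $s\asymp_kn^{k-1}$ from Corollary \ref{c:moments} (2), applied in $n-2d$ variables, and put
\[\Theta(A)=\sum_\by\big|T^{n/2-2d}S_\by(A)\big|^{2s}.\]
This is a non-negative trigonometric polynomial whose frequencies $\ba\in\Z^m$ satisfy $|\ba|\le2sT^k$, and $\Theta(tF)\ge1$ for $t\in\fN$. In computing its mean $\overline\Theta$, keep only the equations coming from the monomials in $\bz$. For large $n$ this gives
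\[\overline\Theta\ll T^{2d-sn}I_{s,n-2d}(T)\ll T^{-2sd+O_k(n^{k-1})}\le T^{-sd-n}.\]

Let $j=\lfloor d/(2k)\rfloor$. Call $(t_1,\dots,t_l)$ \emph{independent} if $|a_1t_1+\dots+a_lt_l|>1$ for all integers $a_i$ with $0<\max_i|a_i|\le2sT^k$. If $l\le j$ and $(t_1,\dots,t_{l-1})$ is independent, then so is $(t_1,\dots,t_l)$ for all $t_l$ outside a set of measure $O(T^{kj})=O(T^{d/2})$. So when $\lm(\fN)>T^{d-1-k}$, the independent tuples in $\fN^j$ have measure at least $1$.

Fix a non-negative integrable function $\chi$ with $\chi\ge1$ on $\ck$ and with $\widehat\chi$ supported in $[-1,1]^m$. For an independent tuple and frequencies $\ba_1,\dots,\ba_j$ of $\Theta$, not all zero, the vector $\sum_lt_l\ba_l$ lies outside $[-1,1]^m$. Therefore
\[\int_{\R^m}\chi(F)\prod_{l=1}^j\Theta(t_lF)\,dF=\widehat\chi(0)\,\overline\Theta^{\,j}.\]
Integrate this over the independent tuples in $[-1/\delta,1/\delta]^j$. The measure in question is then $\ll(\overline\Theta/\delta)^j\ll T^{-sdj}$. Finally, $sdj\gg_kn^{k+1/3}$, which exceeds $km$ for large $n$.
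\end{proof}

\begin{lem}\label{l:minor}
Fix $b$ and let $Y=\{\by:|N_\by(\fm)|\ge1/T\}$. The set of $F\in\ck$ with $\#Y>T^d$ has measure $O(\rho^mT^{-n})$, uniformly in $b$.
\end{lem}
\begin{proof}
Write $F=F_0+F_1$, where $F_0(\by)=F(\by,0)$. By Fubini's theorem we may fix $F_1$ and vary $F_0$. Since $S_\by(tF)=e(tF_0(\by))S_\by(tF_1)$, the set $\fm$ does not depend on $F_0$, and
\[N_\by(\fm)=R_\by(F_0(\by)),\qquad R_\by(u)=T^k\int_\fm\widehat\phi(\delta t)S_\by(tF_1)e(t(u-b))\,dt.\]
Plancherel's theorem gives $\int|R_\by|^2\ll\delta^{-1}T^{2k+4d-n}$. By \eqref{eq:n1}, the set $U_\by=\{u:|R_\by(u)|\ge1/T\}$ therefore satisfies
\begin{equation}\label{eq:Uy}
\lm(U_\by)\ll T^{-2d-2kd-1}.
\end{equation}

Suppose that $\#Y>T^d$. Let $V\subset\C^{2d}$ be the common zero set of all forms of degree $k$ that vanish on $Y$. By B\'ezout's theorem the degrees of its components have bounded sum, so $V$ contains $O(T^{\dim V})$ integer points of $[-T,T]^{2d}$. Hence $\dim V\ge d$, and some $d$ coordinates are algebraically independent on $V$. No non-zero form of degree $k$ in those coordinates vanishes on $Y$, and the forms in those coordinates make up a space of dimension $\ell$. So there are $\by_1,\dots,\by_\ell\in Y$ for which the functionals $F_0\mapsto F_0(\by_l)$ are linearly independent.

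There are $O(T^{2d\ell})$ possible tuples $(\by_1,\dots,\by_\ell)$. For each of them, the matrix of the functionals has an $\ell\times\ell$ minor that is a non-zero integer. The forms $F_0$ in a fixed bounded set with $F_0(\by_l)\in U_{\by_l}$ for all $l$ thus have measure $\ll\prod_l\lm(U_{\by_l})$. By \eqref{eq:Uy} and \eqref{eq:n1}, the total measure is $\ll T^{-(2kd+1)\ell}\le\rho^mT^{-n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:transfer}]
Discard the set of Lemma \ref{l:few}, and the sets of Lemma \ref{l:minor} for the $O(T^n)$ possible values of $b$. Let $F$ be a remaining form that misses $b$ at $(T,\delta)$, and sum \eqref{eq:void} over $\by\notin Y$. Since $N_\by(\fM\cup\fN)\ll T^{d-1}$ for all $\by$ and $\#Y\le T^d$, we obtain
\begin{equation}\label{eq:MN}
\operatorname{Re}\,T^k\int_{\fM\cup\fN}\widehat\phi(\delta t)S(tF)e(-tb)\,dt=\operatorname{Re}\,T^{-2d}\sum_\by N_\by(\fM\cup\fN)\le O(1/T).
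\end{equation}

On $\fM$ put $t=\rho u$. Then
\[S(\rho uF)=\int w(\bx)e(uF(\bx))\,d\bx+O\Big(\frac{1+|u|}T\Big).\]
The gradient of $F$ does not vanish on the support of $w$, so this integral decays rapidly in $u$, uniformly on $\ck$. Hence $\fM$ contributes $\Delta_F(\rho b)+o(1)$ to \eqref{eq:MN}, where $\Delta_F$ is the density of the image of $w(\bx)\,d\bx$ under $F$. This density is continuous and positive on $\ck\times J$, so \eqref{eq:MN} forces
\[T^k\int_\fN|S(tF)|\,dt\gg1.\]
For $t\in\fN$, round $|t|$ up to a point $t'\in\ct$. Then $|S(tF)|\ll\sigma(t'F)$ by \eqref{eq:local}. Those $t$ with $\sigma(t'F)<T^{-d}$ contribute $O(1/T)$, and \eqref{eq:large} follows.
\end{proof}

\section{Convergence part of Theorem \ref{t:main}}\label{s:conv}

\subsection{The measure of the forms with large sums}
Applied with $\delta/2$ in place of $\delta$, Proposition \ref{p:transfer} and the next result together give \eqref{eq:upper}.

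\begin{prop}\label{p:count}
The set of $F\in\ck$ satisfying \eqref{eq:large} has measure $O(\delta^{-1}\rho^{m-1})$.
\end{prop}
\begin{proof}
Fix $0<\epsilon<1/8$ with $(9p+2m)\epsilon<\kappa_0$, and put $\eta=\min\{1/(8p),\epsilon/(4n)\}$. Let $\tau$ run over the numbers $2^{-i}/\delta\ge\rho$ with $i\ge0$, and let $K$ run over the powers of $2$ in $[1,2T^d]$. Put
\[N=N(F;\tau,K)=\#\{t\in\ct\cap[\tau,2\tau]:\sigma(tF)\ge1/K\}.\]
If \eqref{eq:large} holds, then $\sum_{\tau,K}N/K\gg1$. As $\sum_{\tau,K}K^{-1/2}(\tau\delta)^\eta\ll1$, some pair $(\tau,K)$ has $N\gg K^{1/2}(\tau\delta)^\eta$. Let $C_0$ be a large absolute constant. For that pair, one of the following holds:
\begin{itemize}
\item[(a)] $N\ge1$ and $K\ll(\tau\delta)^{-4\eta}$;
\item[(b)] $N\ge C_0K^{1/4}$.
\end{itemize}
In case (a) we have $K\ll T^\epsilon$, because $\tau\delta\ge T^{-n}$. In case (b), Proposition \ref{p:repulsion} shows that an interval whose length is a small multiple of $1/X$ contains $O(X)$ of the points counted by $N$. So $K^{1/4}\ll X(1+\tau X)$. In both cases,
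\begin{equation}\label{eq:Ktau}
K\ll(1+\tau)^8T^\epsilon.
\end{equation}

Let $\mathcal Z$ be the union of cosets given by Proposition \ref{p:cover} for this $K$. Since $N\ge1$, the form $F$ lies within $\rho/\tau$ of $\R Z$ for some $Z\in\mathcal Z$ with $|Z|\ll\tau$. The forms with this property have measure
\begin{equation}\label{eq:single}
\ll K^p(1+\tau)^m(\rho/\tau)^{m-1}.
\end{equation}
We now sum over $(\tau,K)$, in three cases.

\smallskip
\emph{Case 1: $\tau\le T^\epsilon$.} Here $K\ll T^{9\epsilon}$ and $X\ll T^\epsilon$. Since $\sigma(0)\ge1$ and $t\ge\rho T^{1/4}$ on $\ct$, Proposition \ref{p:repulsion} with $A=0$ gives $\tau\gg T^{-\epsilon}$. So \eqref{eq:single} is $O(T^{(9p+2m)\epsilon}\rho^{m-1})$. There are $O(\log^2T)$ pairs, and their total contribution is $O(T^{\kappa_0}\rho^{m-1})$, which is acceptable.

\smallskip
\emph{Case 2: $\tau>T^\epsilon$ and \textup{(a)} holds.} By \eqref{eq:single}, the total contribution is
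\[\ll\sum_\tau(\tau\delta)^{-4\eta p}\tau\rho^{m-1}\le\sum_\tau(\tau\delta)^{1/2}\delta^{-1}\rho^{m-1}\ll\delta^{-1}\rho^{m-1}.\]

\smallskip
\emph{Case 3: $\tau>T^\epsilon$ and \textup{(b)} holds.} Now $K\ll\tau^9$ by \eqref{eq:Ktau}. We use two of the points counted by $N$. Let $\Xi=(\rho/\tau)\Z\cap[0,3]$, and for $\xi\in\Xi$ put
\[\hgt(\xi)=\min_{(a,a')\in\Z^2\setminus\{0\}}\max\Big\{|a|,\frac\tau\rho|a\xi-a'|\Big\}.\]
For $H\ge1$ we have
\begin{equation}\label{eq:height}
\#\{\xi\in\Xi:\hgt(\xi)\le H\}\ll H^2.
\end{equation}
This is trivial if $H\ge\tau/\rho$. Otherwise we may take $1\le a\le H$; there are then $O(a)$ values of $a'$, and $O(H/a)$ values of $\xi$ for each pair $(a,a')$.

Fix a point $t_1$ counted by $N$. To each point $t_2$ counted by $N$, attach a nearest element $\xi\in\Xi$ to $t_2/t_1$. Each $\xi$ arises at most three times. By (b) and \eqref{eq:height}, we can choose $t_2$ with $\hgt(\xi)>K^{1/8}$. Take $Z_1,Z_2\in\mathcal Z$ within $\rho$ of $t_1F$ and $t_2F$. Then
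\begin{equation}\label{eq:pair}
|Z_1|\asymp\tau,\qquad|Z_2-\xi Z_1|\ll\rho,\qquad\hgt(\xi)>K^{1/8}.
\end{equation}

We count the triples $(Z_1,Z_2,\xi)$ satisfying \eqref{eq:pair}. Fix the cosets of $Z_1$ and $Z_2$, in $O(K^{2p})$ ways. A largest coordinate of $Z_1$ and the same coordinate of $Z_2$ determine $\xi$ up to $O(1)$ choices, so only $O(\tau^2)$ values of $\xi$ occur. For a given $\xi$, two solutions differ in each coordinate by integers $(a,a')$ with $a\ll\tau$ and $a\xi-a'\ll\rho$. The lattice of points $(a/\tau,(a\xi-a')/\rho)$ has covolume $1/(\rho\tau)$ and first minimum $\hgt(\xi)/\tau$. So there are $O(1+\rho\tau+\tau/\hgt(\xi))$ such pairs $(a,a')$. Using $\#\Xi\ll\tau/\rho$ and \eqref{eq:height}, the number of triples is
\begin{align*}
&\ll K^{2p}\bigg(\tau^2+\frac\tau\rho(\rho\tau)^m+\tau^m\sum_{\hgt(\xi)>K^{1/8}}\hgt(\xi)^{-m}\bigg)\\
&\ll K^{2p}\tau^m\big(\tau^{2-m}+\tau\rho^{m-1}+K^{(2-m)/8}\big)\ll K^{-1}\tau^m.
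\end{align*}
The last step follows from \eqref{eq:n2}, since $K\ll\tau^9$, $K\ll T^d$ and $\tau\le T^n$.

As $F$ lies within $\rho/\tau$ of $\R Z_1$, the pair $(\tau,K)$ contributes measure $O(K^{-1}\tau\rho^{m-1})$. The sum over $\tau$ and $K$ is $O(\delta^{-1}\rho^{m-1})$.
\end{proof}

\subsection{Completing the proof of the convergence part}\label{ss:cover}
Let $\ck'$ be a closed cube in the interior of $\ck$. If $F\in\ck'$ misses $b$ at $(T,2\delta)$, then every form within $\delta\rho/m$ of $F$ misses $b$ at $(T,\delta)$. So, for $\delta$ in the range of Theorem \ref{t:prob}, the bound \eqref{eq:upper} shows that the forms in $\ck'$ that miss some point of $T^kJ$ at $(T,2\delta)$ can be covered by
\begin{equation}\label{eq:balls}
O(\delta^{-m-1}T^k)\quad\text{balls of radius }\delta T^{-k}.
\end{equation}

The nonsingular indefinite forms are covered by countably many cubes $\ck'$ for which $\ck$ consists of such forms, and then $J$ can be taken to be a neighborhood of $0$. Thus $b\in T^kJ$ for large $T$. By \eqref{eq:psi}, there is $\kappa_0>0$ with $\psi(T)\le T^{-\kappa_0}$ for large $T$.

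If $F$ misses $b$ at $(T,\psi(T))$ with $2^{j-1}\le T\le2^j$, then it misses $b$ at $(2^{j-1},\psi(2^j))$. By \eqref{eq:balls}, the forms in $\ck'$ that do so are covered by $O(\psi(2^j)^{-m}/r_j)$ balls of diameter $r_j$. Hence, if \eqref{eq:series} holds,
\[\hf\big(E_b(\psi)\cap\ck'\big)\ll\lim_{i\to\infty}\sum_{j\ge i}\psi(2^j)^{-m}g(r_j)=0.\]

\section{Divergence part of Theorem \ref{t:main}}\label{s:div}

In this section the series in \eqref{eq:series} diverges, and $j$ is always large. All the exceptional forms that we need come from the following observation. The condition on $\|tb\|$ plays the same role as in the linear case \cite{KK22}.

\begin{lem}\label{l:obstruction}
Let $G\in\Z^m$ and $t>0$. If $\|tb\|\ge1/4$ and $|tF-G|\le T^{-k}/(8m)$, then $F$ misses $b$ at $(T,1/(8t))$.
\end{lem}
\begin{proof}
For $\bx\in\Z^n$ with $|\bx|\le T$, the number $tF(\bx)$ is within $1/8$ of the integer $G(\bx)$. Hence $|tF(\bx)-tb|\ge1/8$.
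\end{proof}

Put $\tau_j=1/(16\psi(2^j))$, so that $\tau_{j+1}\ge\lambda\tau_j$. The lemma shows that
\begin{equation}\label{eq:miss}
F\text{ misses }b\text{ at }(2^j,\psi(2^j))\quad\text{if }|F-G/t|\le r_j,\ 0<t\le2\tau_j,\ \|tb\|\ge1/4.
\end{equation}
As in He \cite[\S5]{He25}, we surround these sets by balls whose volume matches their Hausdorff content. We show that the balls form a $\limsup$ set of full measure, and then apply Theorem \ref{t:MTP}.

\subsection{An auxiliary limsup set of full measure}
Fix a closed cube $\cq\subset\mathcal U$ on which the first coefficient does not vanish. Define
\[\varpi_j=\min\{g(r_j),\tau_j^{-m}\}^{1/(m-1)},\qquad\mathcal R_j=\Big\{\frac Gt:G\in\Z^m,\ \frac{\tau_j}\lambda<t\le\tau_j,\ \|tb\|\ge\frac13\Big\}.\]
Since $g(r)\gg r^{m-1}$ for $r\le1$ and $\tau_j\le2^{jn}$, we have
\begin{equation}\label{eq:varpi}
\sum_j\tau_j^m\varpi_j^{m-1}=\infty,\qquad\tau_j\varpi_j\to0,\qquad r_j\ll\varpi_j.
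\end{equation}

\begin{lem}\label{l:full}
Almost every $F\in\cq$ lies within $\varpi_j$ of $\mathcal R_j$ for infinitely many $j$.
\end{lem}
\begin{proof}
We use Gallagher's theorem \cite{Ga65}, which requires no monotonicity: if $l\ge2$, $\vartheta(q)\ge0$ and $\sum_q\vartheta(q)^l=\infty$, then almost every $\alpha\in\R^l$ satisfies $\|q\alpha\|<\vartheta(q)$ for infinitely many positive integers $q$.

Fix the first coefficient of $F$, and let $u$ be its absolute value. We may assume that $b/u$ is irrational. For a positive integer $q$ put $t=q/u$. Set $\vartheta(q)=t\varpi_j$ if $\tau_j/\lambda<t\le\tau_j$ and $\|tb\|\ge1/3$, and set $\vartheta(q)=0$ if there is no such $j$. The sequence $qb/u$ is equidistributed modulo $1$, so each large $j$ accounts for $\gg\tau_j$ values of $q$. Thus $\sum_q\vartheta(q)^{m-1}=\infty$ by \eqref{eq:varpi}.

The first coefficient of $tF$ is the integer $\pm q$. So, for almost every choice of the other coefficients, $\|tF\|<\vartheta(q)$ for infinitely many $q$. Dividing by $t$ and applying Fubini's theorem proves the lemma.
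\end{proof}

\subsection{Completing the proof of the divergence part}
For each $j$, take a maximal $\varpi_j$-separated subset of $\mathcal R_j\cap\cq$. Consider those balls of radius $2\varpi_j$ about its points that lie in $\cq$. There are finitely many for each $j$, and by Lemma \ref{l:full} their $\limsup$ set has full measure in $\cq$.

Let $B$ be such a ball, with center $G/t$. For a small constant $c>0$, let $E_B$ be the open $cr_j$-neighborhood of the segment
\[\{G/t':|t'-t|\le ct\varpi_j\}.\]
This segment has length $\asymp\varpi_j$. By \eqref{eq:varpi}, we have $E_B\subset B$, and each $t'$ here satisfies $t'\le2\tau_j$ and $\|t'b\|\ge1/4$. Hence $\limsup E_B\subset E_b(\psi)$ by \eqref{eq:miss}. Lemma \ref{l:tube} gives
\[\hc(E_B)\gg\varpi_jg(r_j)\ge\varpi_j^m\gg\lm(B),\]
so Theorem \ref{t:MTP} yields $\hf(E_b(\psi)\cap\cq)=\hf(\cq)$.

If $f(r)/r^m$ were bounded, the series in \eqref{eq:series} would be dominated by $\sum_j\tau_j2^{-jk(m-1)}$, which converges. So $f(r)/r^m\to\infty$ as $r\to0$, and $\hf(\cq)=\infty$. This completes the proof of Theorem \ref{t:main}.

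\section{Proofs of the remaining statements}\label{s:rest}

\begin{proof}[Proof of \eqref{eq:lower}]
Shrink $\ck$ so that the first coefficient does not vanish on it. Fix that coefficient, with absolute value $u$ and $b/u$ irrational. Put $\tau=1/(8\delta)$, and consider the integers $q$ with $\tau/2<q/u\le\tau$ and $\|qb/u\|\ge1/4$. Once $\delta$ is small in terms of $u$, there are at least $u\tau/8$ of them.

Let $A_q$ be the set of forms in this slice of $\ck$ with $\|qF/u\|\le\rho/(8m)$. By Lemma \ref{l:obstruction}, these forms miss $b$ at $(T,\delta)$. Working one coordinate at a time, we have
\[\lm(A_q)\asymp\rho^{m-1}\qaq\lm(A_q\cap A_{q'})\ll\rho^{m-1}\Big(\rho+\frac{\gcd(q,q')}q\Big)^{m-1}.\]
Since $\tau\rho^{m-1}\le1$ and $m\ge4$, it follows that $\sum_{q'}\lm(A_q\cap A_{q'})\ll\rho^{m-1}$. The Cauchy--Schwarz inequality now gives $\lm(\bigcup_qA_q)\gg\tau\rho^{m-1}$, with a constant independent of $u$. Integrating over $u$ and using Fatou's lemma proves \eqref{eq:lower}.
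\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dim}]
Put $s(\kappa)=1+m\kappa/(k+\kappa)$, which lies in $(1,m)$. For $\psi(T)=T^{-\kappa}$ and $f(r)=r^s$ with $1\le s\le m$, the series in Theorem \ref{t:main} diverges exactly when $s\le s(\kappa)$. So $E_b(\kappa)$ has dimension $s(\kappa)$ and infinite $s(\kappa)$-dimensional measure.

The set $\bigcup_{\kappa'<\kappa}E_b(\kappa')$ is a countable union of sets of smaller dimension, and $\widehat\kappa_b=\kappa$ on its complement in $E_b(\kappa)$. This gives the lower bound for the level set. The upper bound holds because the level set lies in $E_b(\kappa')$ for every $\kappa'>\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gaps}]
Work in a closed cube $\ck$ of nonsingular positive definite forms, with $J=[\beta,2^k\beta]$ for a small $\beta>0$. Suppose that $v_{i+1}-v_i\ge v_i^{-\theta}$ with $i$ large. Put $b=v_i+v_i^{-\theta}/2$, and choose $j$ with $b\in2^{jk}J$. Then $F$ misses $b$ at $(2^j,2\delta)$ for a value $\delta\asymp2^{-jk\theta}$ depending only on $j$. The covers \eqref{eq:balls} give the upper bound $s(k\theta)=1+m\theta/(1+\theta)$.

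For the lower bound, let $0<\kappa<k\theta$. Section \ref{s:div} makes no use of indefiniteness. Applied in $\ck$ with $b=1$ and $\psi(T)=T^{-\kappa}$, it gives a set of dimension at least $s(\kappa)$ whose elements satisfy the conditions in \eqref{eq:miss} for infinitely many $j$, with $t\asymp\tau_j$. Such a form misses every point of $1+t^{-1}\Z$ at $(2^j,2^{-j\kappa})$. Choose such a point within $1$ of $\beta2^{jk}$. As $\beta$ is small, $F(\bx)>2\beta2^{jk}$ whenever $|\bx|>2^j$. So this point lies in a gap $(v_i,v_{i+1})$ of length at least $2^{-j\kappa}$. The values of $F$ on a coordinate axis show that $v_i\asymp2^{jk}$, and hence $v_{i+1}-v_i\ge v_i^{-\theta}$ for large $j$. Letting $\kappa\to k\theta$ finishes the proof.
\end{proof}

\end{document}
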